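\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\setminus}{\smallsetminus}

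\begin{document}

\title[An elementary proof that $\Bad(\br;\bs)$ is HAW]
{An Elementary Proof that $\Bad(\br;\bs)$ is Hyperplane Absolute Winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of C.~Wu's theorem that the
$(\br;\bs)$-badly approximable $m\times n$ matrices form a hyperplane absolute
winning set for all weights $\br$ and $\bs$. Alice's strategy is explicit. The
proof needs no measures, quantitative non-divergence, auxiliary games or Borel
determinacy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted badly approximable matrices}
Write $\cW_a$ for the set of \textsl{weights} in $\RR^a$, that is, vectors with
positive components whose sum is $1$. For $\bw\in\cW_a$ and $\bx\in\RR^a$ put
$\|\bx\|_{\bw}:=\max_i|x_i|^{1/w_i}$. Given $(\br;\bs)\in\cW_m\times\cW_n$, the
set of $(\br;\bs)$-\textsl{badly approximable} matrices is
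\[
\Bad(\br;\bs):=\Bigl\{X\in\RR^{m\times n}:
\inf_{\bp\in\ZZ^m,\ \bq\in\ZZ^n\setminus\{0\}}
\|X\bq+\bp\|_{\br}\,\|\bq\|_{\bs}>0\Bigr\}.
\]

Kleinbock \cite[Question 8.2 (iii)]{Kl} asked whether this set is always winning
for Schmidt's game. A stronger property, introduced in \cite{BFKRW12}, is to be
\textsl{hyperplane absolute winning} (HAW). It implies full Hausdorff dimension
and passes to countable intersections. For equal weights, winning goes back to
Schmidt \cite{Sch66,Sch69}, and HAW to \cite{BFKRW12,BFS13}. For weighted
vectors, the partial results \cite{An16,NS,GY} were completed by Beresnevich,
Nesharim and Yang \cite{BNY21}. Wu recently settled the general case.

\begin{theorem}[{\cite[Theorem 1.2]{Wu26}}]\label{T:main}
Let $m,n\in\NN$, $\br\in\cW_m$ and $\bs\in\cW_n$. Then $\Bad(\br;\bs)$ is an HAW
subset of $\RR^{m\times n}$.
\end{theorem}

Wu's proof follows the scheme of \cite{BNY21}, as do the subsequent works
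\cite{DS26} on manifolds and \cite{Wu26b} on general homogeneous spaces. This
scheme rests on three substantial results:
\begin{itemize}
\item a Borel set is HAW if it meets the support of every Ahlfors regular
absolutely decaying measure, which is proved in \cite{BNY21} using Borel
determinacy;
\item winning sets of the Cantor potential game on such a support are nonempty
\cite{BHNS};
\item such measures satisfy a quantitative non-divergence estimate \cite{KLW04}.
\end{itemize}
The purpose of this paper is to prove Theorem \ref{T:main} without any of the
three. We describe a strategy in the hyperplane absolute game itself, and verify
it using only linear algebra, calculus and compactness.

\subsection{Relationship to homogeneous dynamics}
Put $d:=m+n$ and
\[
g_t:=\diag(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),\qquad
u_X:=\begin{pmatrix}I_m&X\\0&I_n\end{pmatrix}.
\]
By the correspondence of Dani \cite{Dani85} and Kleinbock \cite{Kl}, the matrix
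$X$ belongs to $\Bad(\br;\bs)$ exactly when there is $\epsilon>0$ such that
\begin{equation}\label{E:bounded}
\|g_tu_X\bw\|\geq\epsilon\qquad
\text{for all }t\geq0\text{ and }\bw\in\ZZ^d\setminus\{0\}.
\end{equation}
We deduce Theorem \ref{T:main} from the following statement, and include the few
lines needed for the deduction.

\begin{theorem}\label{T:dyn}
Let $\br$ and $\bs$ be weights, where zero components are now allowed. For each
parameter $\beta\in(0,\frac13)$ and each initial ball
$B_0\subset\RR^{m\times n}$ of the hyperplane absolute game, there are
$\epsilon>0$ and a strategy for Alice under which Bob's balls shrink to a point
$X$ satisfying \eqref{E:bounded}.
\end{theorem}

By Mahler's criterion, \eqref{E:bounded} says that the trajectory
$\{g_tu_X\ZZ^d:t\geq0\}$ is bounded in the space of unimodular lattices. So
Theorem \ref{T:dyn} also recovers the dynamical form \cite[Theorem 1.4]{Wu26} of
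Wu's result.

\subsection{Organization of the paper and strategy of the proof}
Section \ref{S:pre} contains two known lemmas, with proofs: Alice can keep any
one polynomial comparable to its supremum on the current ball, and covolumes of
rational subspaces are submodular. Sections \ref{S:global} and \ref{S:local} give
simple estimates for the covolume of a single subspace.

The main argument is in Section \ref{S:proofs}. The game is cut into rounds. A
schedule, fixed in advance, assigns to each round a diagonal matrix $a$ and a
dimension $k$. Alice finds the $k$-dimensional rational subspace whose covolume
under $au_Y$ has the smallest supremum as $Y$ ranges over the current ball. She
spends the round keeping this one covolume comparable to its supremum.

To see that she wins, we fix the outcome $X$ and a time $t$. We minimize a
penalized covolume over all rational subspaces and, at the same time, over
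diagonal perturbations of $g_t$. Suppose that the minimum is very small.
Minimality in the subspace shows that the minimizer $W$ has a much smaller
covolume than any other subspace of its dimension. Minimality in the perturbation
locates the rounds during which the covolume of $W$ became small. There are so
many of these rounds that the schedule makes Alice select $W$ in one of them,
and this gives a contradiction.

Several ingredients come from earlier work. Perturbing the flow by diagonal
matrices, with a tolerance that grows with the perturbation, is an idea of
\cite{BNY21,BNY22}. The two directions of perturbation in Lemma \ref{L:dicho},
and the alternative behind that lemma, are Wu's key observation
\cite[Lemma 4.4]{Wu26}; we need only a soft version of it. Proposition
\ref{P:global} is a weak form of \cite[Proposition 3.1]{Wu26}. Comparing
subspaces through suprema over balls comes from \cite{KM98}, and combining
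submodularity with the weights $k(d-k)$ comes from \cite[Section 5]{EMM98}. The
new elements are the joint minimization and the schedule. Together they replace
the three results listed above, as well as the induction over dangerous sets in
\cite{Wu26}.

\section{Preliminaries}\label{S:pre}

We write $\|\cdot\|$ for Euclidean norms and $|\cdot|$ for the maximum norm on
$\RR^d$. Balls are closed and Euclidean, and $\kappa B$ is the ball $B$ dilated
by $\kappa$ about its center. We shall often use that all norms on the space of
polynomials of bounded degree are equivalent.

\subsection{The hyperplane absolute game}

\begin{definition}[\cite{BFKRW12}]
Fix $\beta\in(0,\frac13)$. Bob opens with a ball in $\RR^{m\times n}$. Whenever
he has played a ball $B$ of radius $\rho$, Alice deletes the closed
$r$-neighborhood of an affine hyperplane, for some $0<r\leq\beta\rho$. Bob
answers with a ball of radius at least $\beta\rho$ inside what remains of $B$. A
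set is \textsl{HAW} if, for every $\beta$, Alice can ensure that it meets the
intersection of Bob's balls.
\end{definition}

Since $\beta<\frac13$, Bob always has a legal move. We say that Alice
\textsl{waits} when she chooses a hyperplane through the center of the current
ball. This at least halves the radius. Hence, from any ball of radius at least
$\sigma$, she reaches a ball of radius in $(\beta\sigma,\sigma]$ by waiting
finitely many times. Our strategy forces the radii to tend to $0$, so conventions
about winning by default play no role.

The next lemma is essentially contained in \cite[Section 3]{FKMS18}. Arguments of
this kind go back to \cite{Sch69}; see also \cite{BFS13}.

\begin{lemma}\label{L:poly}
For each $D\in\NN_0$ there is $\theta=\theta(D,m,n,\beta)\in(0,\frac12]$ such
that the following holds. Let $B$ be Bob's current ball and $P$ a real polynomial
of degree at most $D$. Then in finitely many moves, possibly none, Alice can
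force a ball $B'$ whose radius is at least $\theta$ times that of $B$, and on
which $|P|\geq\theta\sup_B|P|$.
\end{lemma}

\begin{proof}
We use induction on $D$. After rescaling, we may assume that $B$ is the unit ball
and $\sup_B|P|=1$. If $|P|\geq\frac12$ on $B$, take $B'=B$. This covers the case
$D=0$.

Otherwise, by the mean value theorem, the derivative of $P$ along some unit
vector has absolute value at least $\frac14$ somewhere in $B$. Apply the
inductive hypothesis, with constant $\theta'$, to this derivative. Alice obtains
a ball of radius at least $\theta'$ on which $\|\nabla P\|\geq\theta'/4$.

Let $T_Z$ be the first-order Taylor polynomial of $P$ at $Z$. There is
$A=A(D,m,n)\geq1$ such that $|P(Y)-T_Z(Y)|\leq A\|Y-Z\|^2$ for $Y,Z\in B$. Put
$\sigma:=\beta\theta'/(8A)$. Alice waits for a ball of radius
$\rho\in(\beta\sigma,\sigma]$, say with center $Z$. She then deletes the
$\beta\rho$-neighborhood of the hyperplane $\{T_Z=0\}$. Bob's next ball has
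radius at least $\beta^2\sigma$, and on it
\[
|P|\geq\beta\rho\,\theta'/4-A\rho^2=A\rho(2\sigma-\rho)\geq\beta\sigma^2.
\]
So $\theta:=\beta^2\sigma^2$ works.
\end{proof}

\subsection{Covolumes of rational subspaces}
Matrices act on $\bigwedge^k\RR^d$ in the usual way. We give this space the norm
for which the standard wedges $\be_I$, where $I\subseteq\{1,\dots,d\}$ has $k$
elements, are orthonormal. For a rational subspace $W\subseteq\RR^d$ of dimension
$k$, let $\xi_W\in\bigwedge^k\ZZ^d$ be the wedge of a basis of $W\cap\ZZ^d$, with
$\xi_{\{0\}}:=1$. It is defined up to sign and determines $W$. For invertible
$g$, the number $\|g\xi_W\|$ is the covolume of $g(W\cap\ZZ^d)$ in $gW$. As
$\bigwedge^k\ZZ^d$ is discrete, it lies below any given bound for only finitely
many $W$. We call $W$ \textsl{proper} if $0<k<d$.

\begin{lemma}[see {\cite[Lemma 5.6]{EMM98}}]\label{L:submod}
For any invertible $g$ and any rational subspaces $W,W'$,
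\[
\|g\xi_{W\cap W'}\|\,\|g\xi_{W+W'}\|\leq\|g\xi_W\|\,\|g\xi_{W'}\|.
\]
\end{lemma}

\begin{proof}
Put $\omega:=\xi_{W\cap W'}$. By extending a basis of $W\cap W'\cap\ZZ^d$, write
$\xi_W=\omega\wedge\alpha$ and $\xi_{W'}=\omega\wedge\alpha'$, where
$\alpha,\alpha'$ are wedges of integer vectors. Then
$\omega\wedge\alpha\wedge\alpha'$ is a nonzero integer multiple of $\xi_{W+W'}$.
If $\pi$ is the orthogonal projection with kernel $g(W\cap W')$, then
\[
\|g\omega\|\,\|g\xi_{W+W'}\|
\leq\|g\omega\|^2\,\|\pi g\alpha\wedge\pi g\alpha'\|
\leq\|g\omega\|^2\,\|\pi g\alpha\|\,\|\pi g\alpha'\|
=\|g\xi_W\|\,\|g\xi_{W'}\|.\qedhere
\]
\end{proof}

\section{The Global Estimate}\label{S:global}

We begin with the notation for the rest of the paper. Until Section
\ref{SS:zero}, all weights are positive. After permuting rows and columns, we may
assume that $r_1=\max_ir_i$ and $s_n=\max_js_j$. Put
\[
\bh:=\frac{(r_1,\dots,r_m,-s_1,\dots,-s_n)}{r_1+s_n},\qquad
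\mu:=\min_i|h_i|.
\]
Then $0<\mu\leq|\bh|\leq1$, and $h_i-h_j\leq h_1-h_d=1$ for all $i,j$. Let
\[
\fa:=\Bigl\{\by\in\RR^d:\sum_iy_i=0\Bigr\},\qquad
\fa^+:=\{\by\in\fa:y_1,\dots,y_m\geq0\geq y_{m+1},\dots,y_d\}.
\]

Fix $\beta$ and Bob's first ball $B_0$, of radius $\rho_0$. Take $\theta$ from
Lemma \ref{L:poly} with $D=2d$, and set
\[
b:=(\beta\theta)^{-1},\qquad
a_{\by}:=\diag(b^{y_1},\dots,b^{y_d})\quad(\by\in\RR^d).
\]
Thus $\{a_{t\bh}:t\geq0\}=\{g_t:t\geq0\}$. All logarithms are to base $b$.

Consider any play in which the balls shrink to a point $X$. For $q\in\NN_0$, let
$B_q$ be the first of Bob's balls with radius at most $\rho_0b^{-q}$. By the
rules of the game, its radius $\rho_q$ satisfies
\begin{equation}\label{E:radii}
\beta\rho_0b^{-q}<\rho_q\leq\rho_0b^{-q}.
\end{equation}
The moves leading from $B_q$ to $B_{q+1}$ form \textsl{round} $q$. For
$\by\in\RR^d$ and a rational subspace $W$, define
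\begin{gather*}
\phi(\by,W):=\log\|a_{\by}u_X\xi_W\|,\qquad
\phi_q(\by,W):=\log\sup_{Y\in B_q}\|a_{\by}u_Y\xi_W\|,\\
\Delta_q(\by,W):=\phi_q(\by,W)-\phi(\by,W)\geq0.
\end{gather*}
Alice knows $\phi_q$ at the start of round $q$. The gap $\Delta_q$ is
nonincreasing in $q$. Since $a_{\by}$ multiplies $\be_I$ by
$b^{\sum_{i\in I}y_i}$, both $\phi$ and $\phi_q$ are $d$-Lipschitz in $\by$ for
the maximum norm.

In this section and the next, constants (including those implied by $\ll$ and
$\gg$) depend only on $m,n,\beta$ and $B_0$. In particular, they do not depend on
how the game is played.

\begin{proposition}\label{P:global}
There is a constant $C$ such that $\phi_0(\by,W)\geq-C$ for all $\by\in\fa^+$ and
all proper rational subspaces $W$.
\end{proposition}

\begin{proof}
Let $k=\dim W$. The subspaces $u_Y^{-1}(\{0\}\times\RR^n)$ are exactly the
complements of $\RR^m\times\{0\}$, so one of them is in general position with
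respect to $W$. For the corresponding $Y$, the projection of $u_YW$ to $\RR^m$
has dimension $\min\{k,m\}$. In a $d\times k$ matrix whose columns span $u_YW$,
choose $\min\{k,m\}$ independent rows among the first $m$, and complete them to
$k$ independent rows. Their index set $I$ either lies in $\{1,\dots,m\}$ or
contains it. In both cases $\sum_{i\in I}y_i\geq0$.

By this choice, the $\be_I$-coordinate of $u_Y\xi_W$ is a nonzero polynomial in
$Y$. It has integer coefficients and degree at most $d$, so the supremum of its
absolute value over $B_0$ is $\gg1$. Applying $a_{\by}$ multiplies it by a number
that is at least $1$.
\end{proof}

\section{The Local Estimate}\label{S:local}

This section describes how the gap $\Delta_q$ decreases with $q$. Following
\cite{Wu26}, we use the two directions
\[
\bv^+:=\be_d-\tfrac1d(1,\dots,1),\qquad \bv^-:=\tfrac1d(1,\dots,1)-\be_1.
\]
They lie in $\fa$, and $|\bv^\pm|\leq1$.

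\begin{proposition}\label{P:local}
There is a constant $C$ such that the following holds. Let $W$ be a proper
rational subspace, let $q\in\NN_0$, and let $\by=t\bh+\bz$ with $t\geq0$ and
$\bz\in\RR^d$.
\begin{enumerate}
\item[(i)] One has $\Delta_{q+1}(\by,W)\geq\Delta_q(\by,W)-C$.
\item[(ii)] If $q\geq t+2|\bz|$, then $\Delta_q(\by,W)\leq C$.
\item[(iii)] If $\phi(\by+\bv^\pm,W)\geq\phi(\by,W)-\frac1{2d}$ for both signs,
then
\[
\Delta_q(\by,W)\geq t-q-2|\bz|-C.
\]
\end{enumerate}
\end{proposition}

\subsection{Shrinking or shearing}
Let $E\in\RR^{m\times n}$ be the matrix unit in position $(1,n)$, so that
$u_{xE}\bw=\bw+xw_d\be_1$ for $\bw\in\RR^d$. A $k$-vector is
\textsl{decomposable} if it is a wedge of $k$ vectors.

\begin{lemma}\label{L:dicho}
Let $0<k<d$, and let $\zeta$ be a nonzero decomposable $k$-vector with
$\|a_{\bv^\pm}\zeta\|\geq b^{-1/(2d)}\|\zeta\|$ for both signs. Then
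$\|u_{xE}\zeta-\zeta\|\gg x\|\zeta\|$ for all $x>0$.
\end{lemma}

\begin{proof}
Since $\be_1\wedge\be_1=0$, we have $u_{xE}\zeta-\zeta=x(u_E\zeta-\zeta)$. The
unit decomposable $k$-vectors satisfying the hypothesis form a compact set, so it
is enough to show that $u_E\zeta\neq\zeta$.

Suppose that $u_E\zeta=\zeta$. Then the subspace $V$ represented by $\zeta$ is
$u_E$-invariant, so $w_d\be_1\in V$ for all $\bw\in V$. Hence
$V\subseteq\be_d^\perp$ or $\be_1\in V$. In the first case
$a_{\bv^+}\zeta=b^{-k/d}\zeta$, and in the second
$a_{\bv^-}\zeta=b^{-(d-k)/d}\zeta$. Both contradict the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{P:local}}

\begin{proof}
Put $f(Y):=a_{\by}u_Y\xi_W$ and $\zeta:=f(X)$. As $\|f\|^2$ is a polynomial of
degree at most $2d$, equivalence of norms and rescaling give
\begin{equation}\label{E:doubling}
\sup_{(2b/\beta)B}\|f\|\ll\sup_B\|f\|\qquad\text{for every ball }B.
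\end{equation}
By \eqref{E:radii} we have $B_q\subseteq(2b/\beta)B_{q+1}$, and (i) follows.

Conjugating $u_{Y-X}$ by $a_{\by}$ gives
\begin{equation}\label{E:conj}
f(Y)=u_Z\zeta,\qquad\text{where}\quad Z_{ij}=b^{y_i-y_{m+j}}(Y-X)_{ij}.
\end{equation}
If $Y\in B_q$ and $q\geq t+2|\bz|$, then
$|Z_{ij}|\leq2\rho_0b^{t+2|\bz|-q}\leq2\rho_0$. So $\|f(Y)\|\ll\|\zeta\|$, which
is (ii).

For (iii), take $Y:=X+\rho_qE\in2B_q$. Then \eqref{E:conj} holds with $Z=xE$,
where $x=\rho_qb^{y_1-y_d}\gg b^{t-q-2|\bz|}$. Lemma \ref{L:dicho} applies to
$\zeta$, and together with \eqref{E:doubling} it yields
\[
b^{t-q-2|\bz|}\|\zeta\|\ll\|f(Y)-f(X)\|\leq2\sup_{2B_q}\|f\|
\ll\sup_{B_q}\|f\|.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:dyn}}\label{S:proofs}

\subsection{The schedule and the winning strategy}
Alice attends to only one perturbation of the flow in each round. This will be
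enough because a large perturbation needs to be visited only rarely, and only
approximately.

\begin{lemma}\label{L:schedule}
For each $M\geq1$ there are $\ell_0\geq1$ and a sequence $(\bz_q,k_q)_{q\geq1}$
in $\RR^d\times\{1,\dots,d-1\}$ with the following property. For any real
$\ell\geq\ell_0$, any $\bx\in\RR^d$ with $|\bx|\leq M\ell$, and any integers
$p\geq0$ and $0<k<d$, there is $q$ such that
\[
p<q\leq p+\ell,\qquad|\bz_q-\bx|\leq\ell,\qquad k_q=k.
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of pairs $(\bw,k)$ with $\bw\in\ZZ^d$, $|\bw|\leq2M$ and
$0<k<d$. List them in a sequence $(\bw^{(i)},k^{(i)})_{i\geq0}$ of period $N$.
Write each $q\geq1$ as $q=2^j(2i+1)$, and put
\[
\bz_q:=2^{j+1}N\bw^{(i)},\qquad k_q:=k^{(i)},\qquad\ell_0:=2N.
\]
Given $\ell\geq\ell_0$, choose $j\geq0$ with $T:=2^{j+1}N\in(\ell/2,\ell]$.
Rounding the coordinates of $\bx/T$ towards zero gives $\bw\in\ZZ^d$ with
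$|\bw|\leq2M$ and $|T\bw-\bx|\leq\ell$. Choose $i$ with
$(\bw^{(i)},k^{(i)})=(\bw,k)$. Every positive $q\equiv2^j(2i+1)\pmod T$ has
$(\bz_q,k_q)=(T\bw,k)$, and one such $q$ lies in $(p,p+T]$.
\end{proof}

Fix $C\geq1$ for which Propositions \ref{P:global} and \ref{P:local} both hold,
and set
\[
\delta:=\frac1{16dC},\qquad M:=\frac{4d^3}{\mu\delta}.
\]
Take $\ell_0$ and $(\bz_q,k_q)$ from Lemma \ref{L:schedule}, and put
\[
\by_q:=q\bh+\bz_q,\qquad L_0:=\ell_0/\delta\geq32C.
\]
All of these depend only on the weights, $\beta$ and $B_0$.

\medskip
\noindent\textbf{Alice's strategy.} In round $0$ she waits. In round $q\geq1$ she
chooses a rational subspace $W_q$ that minimizes $\phi_q(\by_q,\cdot)$ among
those of dimension $k_q$. She applies Lemma \ref{L:poly} to the ball $B_q$ and
the polynomial $Y\mapsto\|a_{\by_q}u_Y\xi_{W_q}\|^2$. Then she waits until the
round ends.
\medskip

The minimizer exists because $\xi\mapsto\sup_{Y\in B_q}\|a_{\by_q}u_Y\xi\|$ is a
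norm and $\bigwedge^{k_q}\ZZ^d$ is discrete. By \eqref{E:radii}, the ball
produced by Lemma \ref{L:poly} has radius at least
$\theta\rho_q>\rho_0b^{-q-1}$, so it is reached before round $q$ ends. The
strategy is therefore well defined, and the balls shrink to a point $X$. As $X$
lies in the ball just mentioned, we have
\begin{equation}\label{E:strategy}
\Delta_q(\by_q,W_q)\leq\tfrac12\log(1/\theta)\leq1\qquad\text{for all }q\geq1.
\end{equation}

\begin{proposition}\label{P:key}
Let $X$ be an outcome of this strategy, and let $t\geq0$. For every $\bz\in\fa$
with $|\bz|\leq\mu t$, and every rational subspace $W$, of dimension $k$ say,
\[
F(\bz,W):=\phi(t\bh+\bz,W)+k(d-k)\Bigl(L_0+\frac{|\bz|}{d^3}\Bigr)\geq0.
\]
\end{proposition}

\begin{proof}
Suppose that $F$ takes a negative value. Since
$F(\bz,W)\geq\phi(t\bh,W)-d\mu t$, this happens for only finitely many $W$. Also,
$F$ is continuous in $\bz$, which ranges over a compact set. So $F$ attains its
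minimum at some pair $(\bz,W)$, which we now fix. Put
\[
k:=\dim W,\qquad\by:=t\bh+\bz,\qquad L:=L_0+|\bz|/d^3.
\]
Since $\det(a_{\by}u_X)=1$, we have $F(\bz,\{0\})=F(\bz,\RR^d)=0$. Hence $W$ is
proper, and
\begin{equation}\label{E:basic}
\phi(\by,W)<-L,\qquad\by\in\fa^+,\qquad|\bz|\leq d^3L,\qquad L\geq32C.
\end{equation}

\smallskip
\textsl{Step 1: $W$ is isolated.}
Let $W'\neq W$ be a rational subspace of dimension $k$. Then $W\cap W'$ and
$W+W'$ have dimensions $k-j$ and $k+j$ for some $j\geq1$, and
\[
(k-j)(d-k+j)+(k+j)(d-k-j)=2k(d-k)-2j^2.
\]
So minimality and Lemma \ref{L:submod} give
\[
2F(\bz,W)\leq F(\bz,W\cap W')+F(\bz,W+W')\leq F(\bz,W)+F(\bz,W')-2L.
\]
In other words,
\begin{equation}\label{E:isolated}
\phi(\by,W')\geq\phi(\by,W)+2L.
\end{equation}

\smallskip
\textsl{Step 2: the gap of $W$ falls to $L$ near round $t$.}
Let $p\geq0$ be the least integer with $\Delta_p(\by,W)\leq L$. By Proposition
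\ref{P:local}(ii), it exists and $p\leq t+2|\bz|+1$. Moreover,
\begin{equation}\label{E:critical}
\Delta_p(\by,W)\geq L-C.
\end{equation}
For $p=0$ this follows from Proposition \ref{P:global} and \eqref{E:basic}. For
$p\geq1$ it follows from Proposition \ref{P:local}(i).

Next we bound $t-p$ from above. If $|\bz|>\mu t-1$, then
$t-p\leq t<(|\bz|+1)/\mu$. If $|\bz|\leq\mu t-1$, then both pairs
$(\bz+\bv^\pm,W)$ are in the domain of $F$, and minimality gives
\[
\phi(\by+\bv^\pm,W)\geq\phi(\by,W)-\frac{k(d-k)}{d^3}
\geq\phi(\by,W)-\frac1{2d}.
\]
Proposition \ref{P:local}(iii) then shows that $t-p\leq2|\bz|+L+C$. In either
case $|t-p|\leq(2|\bz|+2L)/\mu$, and therefore
\begin{equation}\label{E:near}
|\by-p\bh|\leq|t-p|+|\bz|\leq4d^3L/\mu=M\delta L.
\end{equation}

\smallskip
\textsl{Step 3: Alice selects $W$ soon after round $p$.}
By \eqref{E:near}, Lemma \ref{L:schedule} applies with $\ell=\delta L\geq\ell_0$
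and $\bx=\by-p\bh$. It gives a round $q$ with
\[
p<q\leq p+\delta L,\qquad k_q=k,\qquad
|\by_q-\by|\leq(q-p)+|\bz_q-\bx|\leq2\delta L.
\]
Thus replacing $\by$ by $\by_q$ changes each value of $\phi$ and of $\phi_q$ by
at most $2d\delta L\leq L/8$.

Let $W'\neq W$ be any rational subspace of dimension $k$. From
\eqref{E:isolated} and $\Delta_q(\by,W)\leq\Delta_p(\by,W)\leq L$ we get
\[
\phi_q(\by,W')\geq\phi(\by,W')\geq\phi(\by,W)+2L\geq\phi_q(\by,W)+L.
\]
Hence $\phi_q(\by_q,W')>\phi_q(\by_q,W)$. This means that $W_q=W$, so
\eqref{E:strategy} gives
\[
\Delta_q(\by,W)\leq\Delta_q(\by_q,W)+L/4\leq1+L/4<L/2.
\]
On the other hand, \eqref{E:critical} and Proposition \ref{P:local}(i) give
\[
\Delta_q(\by,W)\geq L-C-C\delta L\geq L-L/32-L/32>L/2.
\]
This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dyn} for positive weights]
Let $\bw\in\ZZ^d\setminus\{0\}$ and $W:=\RR\bw$, so that $\bw$ is a nonzero
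integer multiple of $\xi_W$. Proposition \ref{P:key} with $\bz=0$ gives
$\|a_{t\bh}u_X\bw\|\geq b^{-(d-1)L_0}$ for all $t\geq0$. This is
\eqref{E:bounded} with $\epsilon=b^{-(d-1)L_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
It remains to check that \eqref{E:bounded} implies $X\in\Bad(\br;\bs)$. Choose
$c\in(0,1)$ so small that all the numbers $c^{r_i}$ and $c^{s_j}$ are less than
$\epsilon/\sqrt d$. Given $\bw=(\bp,\bq)\in\ZZ^m\times\ZZ^n$ with $\bq\neq0$,
define $t\geq0$ by $e^t=\|\bq\|_{\bs}/c$. Then
$e^{-s_jt}|q_j|\leq c^{s_j}<\epsilon/\sqrt d$ for all $j$. By \eqref{E:bounded},
there is $i$ with $e^{r_it}|(X\bq+\bp)_i|\geq\epsilon/\sqrt d>c^{r_i}$. Hence
$\|X\bq+\bp\|_{\br}\geq ce^{-t}$, that is,
$\|X\bq+\bp\|_{\br}\,\|\bq\|_{\bs}\geq c^2$.
\end{proof}

\subsection{Weights with zero components}\label{SS:zero}
We finish with the reduction used in \cite[Section 5.2]{Wu26}.

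\begin{proof}[Proof of Theorem \ref{T:dyn} in general]
Use a prime to indicate that all rows, columns and coordinates of weight zero
have been removed. The projection $X\mapsto X'$ maps each ball onto a ball of the
same radius. The preimage of a hyperplane neighborhood is a hyperplane
neighborhood of the same width. So Alice can lift her strategy for the positive
weights $(\br';\bs')$. The outcome $X$ is then such that $X'$ satisfies
\eqref{E:bounded} for the flow $g_t'$, with a constant $\epsilon'$.

Let $\bw=(\bp,\bq)\in\ZZ^d\setminus\{0\}$ and $t\geq0$. If $\bq=0$, or if
$q_j\neq0$ for some $j$ with $s_j=0$, then $\|g_tu_X\bw\|\geq1$. Otherwise
$\bw'\neq0$ and $(g_tu_X\bw)'=g_t'u_{X'}\bw'$, which has norm at least
$\epsilon'$. Thus \eqref{E:bounded} holds with $\epsilon=\min\{1,\epsilon'\}$.
\end{proof}

\section*{Declaration of AI Use}
The arguments and the text of this paper were produced by Claude, an AI model.

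\end{document}
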